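\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=[rgb]{0.5,0,0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Oish}{\widetilde{O}}
\newcommand{\sss}{\textsc{SSS}}
\newcommand{\yes}{\texttt{YES}}
\newcommand{\no}{\texttt{NO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Spanning Adjacency Oracles from Two Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long must we look at an $n$-node graph before we can answer, almost instantly, whether a given edge belongs to a fixed spanning subgraph on at most $(1+\eps)n$ edges?
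Bodwin and Fleischmann [ITCS '24] proved that $\Oish(n\eps^{-1})$ time is enough and that $O(n^{1-\delta})$ time is not.

We give short, self-contained proofs of both halves of their theorem.
The algorithm repeatedly samples a random edge at a random node, and then runs one breadth-first search.
Its analysis consists of two elementary inequalities for a potential that also appears in recent work of Chen and Chen.
The lower bound compares two graphs, each obtained by switching edges between a pair of cliques.
Both proofs sharpen the original statement: the construction takes $O(n\eps^{-1}\log n)$ time, and $\Omega(n)$ time is necessary.
\end{abstract}

\section{Introduction}

A subgraph $H$ \emph{spans} a graph $G$ if the two have the same connected components.
This paper concerns the task of finding such a subgraph that is nearly as small as a forest.

\begin{mdframed}[backgroundcolor=gray!20]
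\texttt{Sparse Spanning Subgraph} (\sss{}):
\begin{itemize}
\item \textbf{Input:} A simple undirected graph $G=(V,E)$ with $n$ nodes, and a parameter $0<\eps<1$.
\item \textbf{Output:} A subgraph $H$ that spans $G$ and satisfies $|E(H)|\le(1+\eps)n$.
\end{itemize}
\end{mdframed}

Listing the edges of $H$ can require reading a constant fraction of $G$, because a bridge can hide anywhere.
Bodwin and Fleischmann \cite{BF24} showed that the problem becomes much cheaper if we need only recognize the edges of $H$ when they are presented to us.

\subsection{Adjacency Oracles for \sss{}}

\begin{definition}[Adjacency Oracles \cite{BF24}]
An \textbf{adjacency oracle} for $H$ is a data structure that takes a pair of nodes $(u,v)$ and decides whether $(u,v)\in E(H)$, deterministically and in $\Oish(1)$ time.\footnote{The notation $\Oish(\cdot)$ suppresses factors polylogarithmic in $n$.}
\end{definition}

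The construction may be randomized, but $H$ is fixed once preprocessing ends.
As in \cite{BF24}, both the adjacency list and the adjacency matrix of $G$ are available.
A \emph{probe} asks for the degree of a node, for the $j$th neighbor of a node, or whether two nodes are adjacent.
We charge unit time for a probe and for a uniform choice from $\{1,\dots,d\}$ with $d\le n$; charging $\Oish(1)$ would only change logarithmic factors in the upper bound.
We prove the main theorem of \cite{BF24} in the following form.

\begin{theorem}[Adjacency Oracles for \sss{}]\label{thm:main}~
\begin{itemize}
\item \textbf{(Upper Bound)} Fix any constant $c>0$. Given $G$ and $\eps$, one can build in $O(n\eps^{-1}\log n)$ time an adjacency oracle with $O(1)$ query time for a subgraph $H$ that always spans $G$, and that has at most $(1+\eps)n$ edges with probability at least $1-n^{-c}$.

\item \textbf{(Lower Bound)} Building an adjacency oracle for a spanning subgraph on $O(n)$ edges, with success probability at least $2/3$, requires $\Omega(n)$ time. This holds even if the oracle may probe $G$ while answering queries.
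\end{itemize}
\end{theorem}

The original statement has $\Oish(n\eps^{-1})$ in the first part, and rules out time $O(n^{1-\delta})$ for every constant $\delta>0$ in the second.
Our proofs rely on no outside results beyond Markov's inequality and the union bound.
We do not revisit the connectivity certificates and spanners of \cite{BF24}.

\subsection{Our Proofs vs.\ Earlier Proofs}

\paragraph{The Upper Bound.}
We keep the query rule of \cite{BF24}: sample some edges, and accept a spanning forest of the sample together with all \emph{crossing} edges, meaning the edges of $G$ that join different components of the sample.
The difficulty is to show that a small sample leaves few crossing edges.
Several arguments of this kind are known.
\begin{itemize}
\item Bodwin and Fleischmann \cite{BF24} bucket the components by size, sample adaptively from one bucket at a time using a dynamic data structure, and induct over the buckets.

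\item Holm, King, Thorup, Zamir, and Zwick \cite{HKTZZ19} let each node sample $k$ incident edges. For $k$ at least a large multiple of $\log n$, they bound the expected number of crossing edges by $O(n/k)$, through an amortized analysis of a process that grows and trims components. It is noted in \cite{BF24} that this gives a second proof of the upper bound.

\item Weaker versions with $O(\log^2 n)$ samples per node appear in work of Pemmaraju and Sardeshmukh \cite{PS14} and of Assadi, Chakrabarty, and Khanna \cite[Appendix B]{ACK21}. The latter argument proceeds in phases, separates big components from small ones, and sets some edges aside along the way.

\item Chen and Chen \cite{CC26} recently proved the $O(n/k)$ bound for every $k\ge2$.
\end{itemize}

The last of these is the closest to our proof, and the potential we use is the one in \cite{CC26}: the sum $\Phi$, over the components of the sample, of the largest degree in the component.
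Chen and Chen use one switching argument to bound the expected number $X$ of crossing edges in terms of $\Phi$.
They then bound $\E[\Phi]$ by an augmentation step and a second switching argument, which leads to a recurrence over depths within components.

Our observation is that no separate bound on $\Phi$ is needed.
We always have $\Phi\le n+2X$, and a single random sample lowers $\Phi$ by at least $X/n$ in expectation.
So as long as $X$ is large, $\Phi$ decays geometrically, which cannot go on for long.
The first inequality splits a node's neighbors into internal and external ones, as \cite{CC26} also does, and the second is a one-step counterpart of their first switching lemma.
Playing the two against each other removes the switchings, the recurrence, and the augmentation, and it gives the high-probability bound directly.
The price is a logarithmic number of samples per node, which is harmless for Theorem \ref{thm:main} but does not recover their result for constant $k$.

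\paragraph{The Lower Bound.}
The proof in \cite{BF24} takes disjoint copies of random regular graphs and invokes a lower bound of Parter, Rubinfeld, Vakilian, and Yodpinyanee \cite{PRVY19}, which builds on Levi, Ron, and Rubinfeld \cite{LRR20}.
A direct $\Omega(n)$ bound, using two cliques joined by an edge, is also given in \cite{BF24}, but only for oracles that cannot probe $G$ at query time.

We retain the principle behind these proofs, that an edge must be accepted if it looks indispensable.
We apply it to $2$-lifts of a clique (see \cite{BL06}), where each probe reveals just one bit of a hidden string.
Degree-preserving switches of this kind were used for edge connectivity lower bounds by Eden and Rosenbaum \cite{ER18}.
With this choice, a single union bound replaces the analysis of random regular graphs.

\subsection{A Consequence for Local Algorithms}

A Local Computation Algorithm (LCA) for \sss{} answers edge queries using probes and a shared random tape, with no preprocessing.
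Our lower bound counts preprocessing probes and query probes together (Theorem \ref{thm:lower}), so it covers this model too.

\begin{corollary}\label{cor:lca}
An LCA that solves \sss{} on all $n$-node graphs with probability at least $2/3$ must make $\Omega(n)$ probes on some query.
\end{corollary}

Hence the $\Oish(n\eps^{-1})$-time LCA of \cite{BF24} is optimal up to logarithmic factors for constant $\eps$.
The bound in \cite{LRR20} is $\Omega(\sqrt n)$, but it holds already for bounded-degree graphs, whereas our instances are dense.

\section{Constructing Spanning Adjacency Oracles}\label{sec:upper}

\paragraph{Preprocessing Algorithm.}
Let $T=\lceil 3(c+2)\,\eps^{-1}n\ln n\rceil$.

\begin{mdframed}[backgroundcolor=gray!20]
\textbf{\sss{} Oracle: Preprocessing}
\begin{itemize}
\item Start with $S=\emptyset$. Repeat $T$ times: pick a uniformly random node and, unless it is isolated in $G$, add a uniformly random edge incident to it to $S$.
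\item Run breadth-first search on $(V,S)$ to get a rooted spanning forest $F$. For each node, store its parent and its root.
\end{itemize}
\end{mdframed}

This takes $O(n+T)=O(n\eps^{-1}\log n)$ time.
For the analysis, given any $S\subseteq E$, let $X(S)$ be the number of edges of $G$ that cross between different components of $(V,S)$, and let
\[
\Phi(S)=\sum_{C\text{ component of }(V,S)}\ \max_{v\in C}\,\deg(v).
\]
Degrees are always taken in $G$.
Neither $X$ nor $\Phi$ can increase when edges are added to $S$.
Assign each edge of $G$ to an endpoint of smaller degree, breaking ties arbitrarily, and let $X_u(S)$ count the crossing edges assigned to $u$.
Thus $X(S)=\sum_u X_u(S)$.

\begin{lemma}[The Two Inequalities]\label{lem:two}
For every $S\subseteq E$:
\begin{enumerate}
\item[(a)] $\Phi(S)\le n+2X(S)$.
\item[(b)] Adding to $S$ a uniformly random edge incident to $u$ lowers $\Phi$ by at least $X_u(S)$ in expectation.
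\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $G$ is simple, the degree of a node in a component $C$ is at most $|C|$ plus the number of edges leaving $C$.
Sum this over the components.

(b) With probability $X_u(S)/\deg(u)$, the new edge is a crossing edge $(u,v)$ assigned to $u$.
In that case the components of $u$ and $v$ merge, and $\Phi$ loses the smaller of their two terms, which is at least $\min\{\deg(u),\deg(v)\}=\deg(u)$.
\end{proof}

What remains is the standard multiplicative drift calculation (cf.\ \cite{DJW12}).

\begin{lemma}\label{lem:few}
With probability at least $1-n^{-c}$, preprocessing ends with $X(S)\le\eps n$.
\end{lemma}
\begin{proof}
Let $S_t$ be the sample after $t$ steps, and write $X_t=X(S_t)$ and $\Phi_t=\Phi(S_t)$.
Set $Z_t=\Phi_t$ if $X_t>\eps n$, and $Z_t=0$ otherwise.

If $X_t>\eps n$, then Lemma \ref{lem:two}(a) gives $\Phi_t\le 3X_t/\eps$.
Averaging Lemma \ref{lem:two}(b) over the random node (an isolated node has $X_u=0$), we get
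\[
\E[Z_{t+1}\mid S_t]\ \le\ \Phi_t-\frac{X_t}{n}\ \le\ \Big(1-\frac{\eps}{3n}\Big)Z_t .
\]
If $X_t\le\eps n$, then $Z_t=Z_{t+1}=0$, so the outer inequality holds as well.
Now $Z_0\le n^2$, and $X_T>\eps n$ implies $Z_T\ge1$.
By Markov's inequality,
\[
\Pr[X_T>\eps n]\ \le\ \E[Z_T]\ \le\ n^2e^{-\eps T/(3n)}\ \le\ n^{-c}. \qedhere
\]
\end{proof}

\paragraph{The Query Algorithm.}
A query $(u,v)$ is handled as in \cite{BF24}.

\begin{mdframed}[backgroundcolor=gray!20]
\textbf{\sss{} Oracle: Query}
\begin{itemize}
\item If $(u,v)\notin E$, answer \no{}.
\item Otherwise, answer \yes{} exactly when $u$ and $v$ have different roots or one is the parent of the other.
\end{itemize}
\end{mdframed}

\begin{proof}[Proof of Theorem \ref{thm:main} (Upper Bound)]
Queries are deterministic and take $O(1)$ time.
The accepted subgraph $H$ consists of $F$ and the crossing edges.
Every edge of $G$ is either crossing or has its endpoints connected in $F$, so $H$ spans $G$.
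By Lemma \ref{lem:few}, we have $|E(H)|\le(n-1)+X(S)\le(1+\eps)n$ with probability at least $1-n^{-c}$.
\end{proof}

As in \cite{BF24}, the oracle needs no access to $G$ if all queries are promised to be edges of $G$.

\paragraph{An Aside on Random $k$-Out Subgraphs.}
Lemma \ref{lem:two} also gives a short proof of the sampling theorem of \cite{HKTZZ19}, with no loss of logarithmic factors.
This is not needed for Theorem \ref{thm:main}.

\begin{theorem}
Let $r=\lceil\log_{3/2}n\rceil$ and $k>r$.
If every non-isolated node independently samples $k$ uniformly random incident edges, then the expected number of crossing edges is at most $2n/(k-r)$.
\end{theorem}
\begin{proof}
Sample in $k$ rounds, with one edge per node in each round.
Let $\varphi_j$ and $x_j$ be the expected values of $\Phi$ and $X$ after round $j$.
Reveal the choices of a round one node at a time.
Since each $X_u$ can only decrease, Lemma \ref{lem:two}(b) gives $\varphi_{j-1}-\varphi_j\ge x_j$.
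Lemma \ref{lem:two}(a) gives $x_j\ge(\varphi_j-n)/2$, and hence $\varphi_j-n\le\frac23(\varphi_{j-1}-n)$.
As $\varphi_0\le n^2$, it follows that $\varphi_r\le2n$.
Therefore $(k-r)x_k\le x_{r+1}+\dots+x_k\le\varphi_r\le2n$.
\end{proof}

The bound also holds for sampling without replacement, since letting each node continue until it has $\min\{k,\deg(v)\}$ distinct edges only enlarges the sample.

\section{Lower Bounds for Spanning Adjacency Oracles}\label{sec:lower}

Here we count only probes, and we allow queries to read both the input graph and the random tape.
Probe bounds are worst-case; an algorithm whose bounds hold with high probability can be aborted when it exceeds them.

\begin{theorem}\label{thm:lower}
Let $L$ be an integer with $n\le L\le n^2/100$.
Suppose an algorithm makes at most $p$ probes in preprocessing and at most $q$ probes per query.
Suppose also that on every $n$-node input, with probability at least $2/3$, its answers describe a spanning subgraph with at most $L$ edges.
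Then $p+2q=\Omega(n^2/L)$.
\end{theorem}

Taking $L=\Theta(n)$ and $q=\Oish(1)$ gives $p=\Omega(n)$, the lower bound in Theorem \ref{thm:main}.
Taking $L=2n$ and $p=0$ gives Corollary \ref{cor:lca}.

The idea is to join two cliques by switching pairs of edges.
When there is only one switch, the oracle has to accept one of its edges.
When there are $6L$ switches, it has to reject the edges of most of them.
To tell these cases apart, it must find a second switch.

\begin{proof}
Let $s=\lfloor n/2\rfloor$, and let $P$ be the set of all $N=\binom s2$ pairs from $[s]=\{1,\dots,s\}$.
Our assumptions give $n\ge100$, so $N\ge n^2/9\ge6L$.
For $Y\subseteq P$, define a graph $G_Y$ on the nodes $[s]\times\{0,1\}$, plus an isolated node if $n$ is odd.
Each pair $e=\{a,b\}\in P$ has two edges \emph{over} it:
\[
(a,0)(b,0)\ \text{ and }\ (a,1)(b,1)\quad\text{if } e\notin Y,
\qquad\qquad
(a,0)(b,1)\ \text{ and }\ (a,1)(b,0)\quad\text{if } e\in Y.
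\]
Sort each adjacency list by first coordinate.
A node $(a,i)$ has exactly one neighbor with first coordinate $b$, for each $b\ne a$.
Consequently every probe \emph{inspects} at most one pair: its answer depends on $Y$ only through whether that pair, which is determined by the probe, lies in $Y$.

For $e\in Y$, consider the experiment that preprocesses $G_Y$ and then queries the two edges over $e$.
It makes at most $p+2q$ probes.
Let $A(Y,e)$ be the event that at least one of the two answers is \yes{}.
Now choose $Y$ uniformly among the subsets of $P$ of size $6L$, and choose $e$ uniformly from $Y$.
We compare the experiments for $(\{e\},e)$ and $(Y,e)$, run with the same random tape.
\begin{itemize}
\item In $G_{\{e\}}$, the two edges over $e$ are the only edges between $[s]\times\{0\}$ and $[s]\times\{1\}$.
Every spanning subgraph contains one of them, so $\Pr[A(\{e\},e)]\ge2/3$.

\item Fix $Y$ and a tape on which the algorithm succeeds for $G_Y$.
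At most $L$ of the $6L$ pairs in $Y$ have an accepted edge over them, and $e$ is uniform in $Y$.
Adding the failure probability, $\Pr[A(Y,e)]\le1/6+1/3=1/2$.

\item Fix $e$ and the tape.
This determines the at most $p+2q$ pairs inspected in the experiment on $G_{\{e\}}$.
Each such pair other than $e$ lies in $Y$ with probability $(6L-1)/(N-1)\le6L/N$.
If none of them does, the experiment on $G_Y$ makes the same probes and gives the same answers.
By the union bound, the two experiments differ with probability at most $(p+2q)\cdot6L/N$.
\end{itemize}
Together these give $(p+2q)\cdot6L/N\ge2/3-1/2$, and so
\[
p+2q\ \ge\ \frac{N}{36L}\ =\ \Omega\Big(\frac{n^2}{L}\Big). \qedhere
\]
\end{proof}

\end{document}
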